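# Sparse and switching controls with mixed-norm costs: an unconditional structure theorem and a sharp second-order rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalise, Kunisch and Rao proved a sparsity and switching theorem for infinite horizon problems with control cost $\|u\|_p^q$. It assumes a large discount rate and the existence of an optimal control, and it does not decide which controls are active. We show that optimal controls fail to exist on an open set of initial states in their first example. We replace their theorem by a quantitative one that needs no existence assumption, determines the active set, and has a sharp discount condition. We then prove that, for $C^{1,1}$ dynamics, bang-off-bang controls on any time grid of mesh $h$ attain the optimal value up to $O(h^2)$. The exponent 2 is optimal, and no commutativity or regularity of optimal controls is assumed. The same proof improves the general bound on the optimal value gap in mixed-integer optimal control from $O(h)$ to $O(h^2)$.

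## 1. Introduction

### 1.1 The problem

Let $0<p<1$, $p\le q\le1$, $r=q/p$ and $\lambda,\gamma,\rho_i>0$. Put
$$U=\prod_{i=1}^m[-\rho_i,\rho_i],\qquad U_0=\prod_{i=1}^m\{-\rho_i,0,\rho_i\},\qquad n=|U_0|,\qquad g(u)=\Big(\sum_i|u_i|^p\Big)^{r}.$$
Throughout, $f_0,\dots,f_m:\mathbb R^d\to\mathbb R^d$ are $C^1$ and globally Lipschitz, with constant $L$. For a measurable control $u:[0,\infty)\to U$ let
$$\dot y=f(y,u):=f_0(y)+\sum_iu_if_i(y),\qquad y(0)=x,$$
$$J(u)=\int_0^\infty e^{-\lambda t}\Big(\tfrac12|y-y_d|^2+\gamma g(u)\Big)dt,\qquad V(x)=\inf_u J(u).$$

A *grid of mesh $h\le1$* is a sequence $0=t_0<t_1<\dots\to\infty$ with $t_{k+1}-t_k\le h$. A *grid control* is constant on each cell $[t_k,t_{k+1})$. We write $V_\Delta(x)$ for the infimum of $J$ over $U$-valued grid controls.

Let $\mu$ be the least nonnegative number such that $\langle D_yf(y,u)\zeta,\zeta\rangle\le\mu|\zeta|^2$ for all $y,\zeta$ and all $u\in U$. Put
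$$\sigma=\max\Big\{0,\ \limsup_{|y|\to\infty}\max_{u\in U}\frac{\langle f(y,u),y\rangle}{|y|^2}\Big\},\qquad \nu=L\big(1+m\max_U|u|\big).$$
Then $0\le\sigma\le\mu\le\nu$.

### 1.2 Best previous results

**Structure.** The main theorem of Kalise, Kunisch and Rao [1, Theorem 4.2] assumes that $\lambda>2\nu$ and that an optimal control exists. It compares the numbers $|a_i(t)|\rho_i^{1-q}$ with $\gamma$, where $a$ is the switching function (1) below. Coordinates below this threshold vanish. Coordinates above it are zero or saturated, and at least one of them is saturated. The theorem does not say which.

The same paper proves that $V_\Delta$ is attained [1, Theorem 3.3], but gives no estimate of $V_\Delta-V$. It describes grid minimizers only for linear dynamics, and only when they satisfy a sufficient optimality condition [1, Theorem 5.4]. The case $p=q$ is treated in [2], and a related finite horizon bang-off-bang theorem is in [3].

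**Approximation.** Finite-valued controls with polyhedral relaxed costs have no relaxation gap (Manns [4]). The best general rate I know for finite-valued grid controls is the $O(h)$ bound of Sager, Bock and Diehl [5], obtained by sum-up rounding. First order is sharp for the error in the state; see [6] for a recent treatment.

The higher-order results I know require more:

- controls in a convex set, with structural conditions such as commuting controlled fields (Veliov [7, 8]);
- schemes with additional parameters in each cell, representing iterated integrals of the control [9, 10];
- a regular bang-bang optimal control [11].

### 1.3 New results

Define the *defect* of $u\in U$ by
$$\kappa(u)=\sum_{i=1}^m\Big(1-q+\sum_{j\ne i}|u_j|^p\Big)\,|u_i|\,(\rho_i-|u_i|).$$
If $q<1$, it vanishes exactly on $U_0$. If $q=1$, it vanishes exactly on $U_0$ and the coordinate axes.

A *relaxed control* is a measurable family of probability vectors $\alpha(t)=(\alpha_v(t))_{v\in U_0}$. Put $F_v=f(\cdot,v)$ and $\ell_v(y)=\frac12|y-y_d|^2+\gamma g(v)$. The trajectory and cost of $\alpha$ are given by
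$$\dot z=\sum_v\alpha_vF_v(z),\quad z(0)=x,\qquad \tilde J(\alpha)=\int_0^\infty e^{-\lambda t}\sum_v\alpha_v\ell_v(z)\,dt.$$
Let $\Pi(s,t)$ be the transition matrix of $\dot\zeta=\sum_v\alpha_vDF_v(z)\zeta$. The *switching function* of $\alpha$ is
$$a_i(t)=\langle f_i(z(t)),\varphi(t)\rangle,\qquad \varphi(t)=\int_t^\infty e^{-\lambda(s-t)}\Pi(s,t)^{\mathsf T}(z(s)-y_d)\,ds. \tag{1}$$
Let $M(a)$ be the set of minimizers of $\langle a,v\rangle+\gamma g(v)$ over $v\in U_0$.

For $u\in U$, let $\alpha^u$ be the law of a random vector with independent coordinates, whose $i$-th coordinate equals $\rho_i\operatorname{sgn}u_i$ with probability $|u_i|/\rho_i$ and $0$ otherwise. Its mean is $u$. Hence a control $u(\cdot)$ and the relaxed control $\alpha^{u(\cdot)}$ have the same trajectory.

**Theorem 1 (structure).** Let $\lambda>2\mu$.

**(a)** There is $C_0$, depending only on $p,q,\gamma,U$, such that *every* control satisfies
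$$\int_0^\infty e^{-\lambda t}\kappa(u(t))\,dt\le C_0\,\big(J(u)-V(x)\big).$$

**(b)** $\tilde J$ has a minimizer, and $\min\tilde J=V(x)$. For every minimizer, $\alpha(t)$ is supported in $M(a(t))$ for a.e. $t$. If $u$ is an optimal control, then $\alpha^u$ is a minimizer. In particular $u(t)\in M(a(t))$ a.e. when $q<1$.

**(c)** $M(a)$ consists of the vectors $v_i=-\rho_i\operatorname{sgn}(a_i)\mathbf 1_{i\in S}$, where $S\subset\{1,\dots,m\}$ minimizes
$$\gamma\Big(\sum_{i\in S}\rho_i^p\Big)^r-\sum_{i\in S}\rho_i|a_i|.$$
Suppose all $\rho_i=\rho$. Order the moduli as $|a|_{(1)}\ge\dots\ge|a|_{(m)}$ and put $\Gamma_k=\gamma\rho^{q-1}(k^r-(k-1)^r)$. Then a set $S$ of size $k$ is minimizing if and only if it indexes $k$ largest moduli and
$$|a|_{(k)}\ge\Gamma_k,\qquad |a|_{(k+1)}\le\Gamma_{k+1}.$$
Conditions with index $0$ or $m+1$ are omitted.

**(d)** There is $c>0$, independent of $p,q,\gamma,x$, with the following property. At any time when
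$$(1+|z(t)|)^2<c\,\gamma\,(2^{q/p}-1),$$
every element of $M(a(t))$ has at most one nonzero coordinate. The same holds for every optimal control at almost all such times.

Part (c) settles the case left undetermined in [1]. Part (d) proves that a large ratio $q/p$ forces exact switching on bounded sets, which [1] observed numerically. If $\mu=0$, every $\lambda>0$ is allowed.

For the second-order result we assume:

**(H)** The $Df_i$ are globally Lipschitz with constant $K$. Either $K=0$ and $\lambda>2\mu$, or $\lambda>2\mu+\sigma$.

For linear and bilinear systems, and for $C^{1,1}$ systems with bounded fields, (H) is just $\lambda>2\mu$. For any $C^{1,1}$ system, $\lambda>3\mu$ suffices.

**Theorem 2 (second order).** Assume (H). There are $C,c>0$ such that the following hold for every $x$ and every grid of mesh $h$.

**(a)** Let $a$ be the switching function of any relaxed minimizer. There is a $U_0$-valued grid control $u$ with
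$$V(x)\le V_\Delta(x)\le J(u)\le V(x)+C(1+|x|)^3h^2 .$$
It obeys the rule of Theorem 1(c) up to a time shift: for each $t$ there is $s$ with $|s-t|\le2nh$ and $u(t)\in M(a(s))$.

**(b)** Every grid control $u$ attaining $V_\Delta(x)$ satisfies $\int_0^\infty e^{-\lambda t}\kappa(u)\,dt\le C(1+|x|)^3h^2$. Moreover $\kappa(u)=0$ on every cell with
$$(t_{k+1}-t_k)(1+|y(t_k)|)^3\le c.$$
For linear dynamics, $\kappa(u)=0$ on every cell of length at most $c$.

The method also improves the value bound of [5] in its finite horizon setting, for smooth costs.

**Theorem 3.** Let $F_1,\dots,F_n$ be any vector fields with $F_v$ and $DF_v$ globally Lipschitz. Let $\Phi$ have a locally Lipschitz gradient, and fix $x$ and $t_f>0$. For every grid of $[0,t_f]$ of mesh $h$ there is a grid control $u$ with values in $\{1,\dots,n\}$ whose trajectory $\dot y=F_u(y)$, $y(0)=x$, satisfies
$$\Phi(y(t_f))\le\min_{\alpha}\Phi(z(t_f))+Ch^2.$$
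The minimum is over all relaxed controls, and $C$ does not depend on the grid.

**Proposition 4 (sharpness).**

**(a)** In Theorem 1(a), the condition $\lambda>2\mu$ cannot be replaced by $\lambda>c\mu$ for any $c<2$.

**(b)** Take the eikonal example of [1]: $\dot y=u\in[-\rho,\rho]^2$ and $y_d=0$, with $p<q$ and any $\lambda>0$. If $x\in(\lambda\Gamma_1,\lambda\Gamma_2)^2$, there is no optimal control. For some $c(x)>0$, we have $V_\Delta(x)-V(x)\ge c(x)h^2$ on all uniform grids of small step $h$.

We treat box constraints only. We do not claim that the threshold $2\mu+\sigma$ in (H) is optimal.

**Method.** We round a relaxed control at random. Each control value has its own independent clock, driven by systematic sampling [12]. Errors made in fitting the grid are fed back, as in sum-up rounding [5]. The errors of different control values are then bounded, centred and uncorrelated, so both the linear term and the Lie bracket terms vanish in expectation. Cancelling commutators by randomization is a known idea for splitting methods [13]. The sorted thresholds in Theorem 1(c) are those of a sorted $\ell^1$ norm [14].

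## 2. Preliminaries

In the proofs of Theorems 1 and 2, constants $C,c$ and constants in $O(\cdot)$ do not depend on $x$, the grid, the controls or any random outcome.

Fix $\omega>\mu$ and $\sigma'\in(\sigma,\omega]$ with $\lambda>2\omega$. When (H) is assumed with $K>0$, require also $\lambda>2\omega+\sigma'$. Put $w(t)=(1+|x|)e^{\omega t}$.

Since $\langle f(y,u),y\rangle\le\sigma'|y|^2+C$, every ordinary or relaxed trajectory satisfies
$$1+|y(t)|\le C(1+|y(s)|)e^{\sigma'(t-s)}\quad(t\ge s),\qquad\text{hence}\quad 1+|y(t)|\le Cw(t). \tag{2}$$

Let $P(t)$ be any average of Jacobians $D_yf$. Then $P$ is bounded and $\langle P\zeta,\zeta\rangle\le\mu|\zeta|^2$. Gronwall's inequality gives
$$\dot\zeta=P\zeta+Q,\quad\zeta(0)=0\quad\Longrightarrow\quad|\zeta(t)|\le\int_0^te^{\mu(t-s)}|Q(s)|\,ds. \tag{3}$$
Note that $f(y,u)-f(z,u)=P(y-z)$ for such a $P$. Likewise $\|\Pi(s,t)\|\le e^{\mu(s-t)}$ for $s\ge t$. So the integral in (1) converges, and
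$$|a(t)|\le C(1+|z(t)|)^2, \tag{4}$$
with $C$ independent of $p,q,\gamma$.

**Lemma 5.** Let $\phi_b(t)=(b+t^p)^r$. For $b\ge0$ and $0<t\le\max_i\rho_i$,
$$-\phi_b''(t)\ge c\Big(1-q+\frac{b}{b+t^p}\Big). \tag{5}$$
For every $u\in U$,
$$g(u)-\sum_v\alpha^u_v\,g(v)\ge c\,\kappa(u). \tag{6}$$
The constants depend only on $p,q,U$.

*Proof.* Differentiating twice gives
$$-\phi_b''(t)=q\,(b+t^p)^{r-1}t^{p-2}\cdot\frac{(1-q)t^p+(1-p)b}{b+t^p}.$$
The factor before the fraction is at least $qt^{q-2}$. The fraction is at least $1-q$, and also at least $(1-p)b/(b+t^p)$. This proves (5).

Put $b_i=\sum_{j\ne i}|u_j|^p$. By (5), $-\phi_{b_i}''\ge c(1-q+b_i)$ on $(0,\rho_i]$. So at $|u_i|$ the function $\phi_{b_i}$ exceeds its chord over $[0,\rho_i]$ by at least $\frac c2(1-q+b_i)|u_i|(\rho_i-|u_i|)$.

Randomizing coordinate $i$ therefore lowers the mean of $g$ by at least this amount. Randomizing the other coordinates one at a time cannot raise the mean, because every $\phi_b$ is concave. Averaging over $i$ gives (6). ∎

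## 3. The random rounding

Fix a relaxed control $\alpha$ and a grid of mesh $h$. Put $A_v(s)=\int_0^s\alpha_v$.

**Clocks.** Let $(\theta_v)$ be independent and uniform on $(0,1)$, and put
$$N_v(s)=h\lfloor\theta_v+A_v(s)/h\rfloor .$$
This is a right-continuous step function with jumps of size $h$. It satisfies $N_v(0)=0$, $|N_v-A_v|\le h$ and $\mathbb EN_v(s)=A_v(s)$.

We say that clock $v$ *rings* when $N_v$ jumps. Its expected number of rings in a Borel set $Z$ is $h^{-1}\int_Z\alpha_v$. Hence
$$\textstyle\int_Z\alpha_v=0\quad\Longrightarrow\quad\text{almost surely, clock $v$ does not ring in }Z. \tag{7}$$
Conditioning on the other clocks shows that, almost surely, no two clocks ring together. List all rings as $0<\tau_1<\tau_2<\dots\to\infty$, and let $v_j$ be the clock that rings at $\tau_j$.

**Fitting the grid.** Put $T_0=0$ and $\varepsilon_0=0$. Let $j^-$ be the last index $i<j$ with $v_i=v_j$, or $0$ if there is none. Define the target time
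$$T_j^*=T_{j-1}+h-\varepsilon_{j^-}.$$
If $T_j^*\in[t_k,t_{k+1})$, choose $T_j\in\{t_k,t_{k+1}\}$ at random, so that its conditional mean given $\theta$ and all earlier choices is $T_j^*$. Put $\varepsilon_j=T_j-T_j^*$.

Inductively $|\varepsilon_j|\le h$ and $T_j^*\ge T_{j-1}$. As $T_{j-1}$ is a grid point, it follows that $T_j\ge T_{j-1}$. Thus
$$0\le T_j-T_{j-1}=h+\varepsilon_j-\varepsilon_{j^-}\le3h.$$
The **rounded control** is $u=v_j$ on $[T_{j-1},T_j)$. Let $y$ be its trajectory, and put $\beta_v=\mathbf 1_{\{u=v\}}$.

Define
$$B_v(s)=\sum_{j:\ \tau_j\le s,\ v_j=v}(T_j-T_{j-1}),\qquad e_v=B_v-A_v,\qquad T(s)=\sum_vB_v(s)=s+\sum_ve_v(s).$$
Then $T(s)=T_j$ on $[\tau_j,\tau_{j+1})$. The sum defining $B_v$ telescopes:
$$B_v(s)=N_v(s)+\varepsilon_{j(v,s)},$$
where $j(v,s)$ is the index of the last ring of clock $v$ in $[0,s]$, or $0$ if there is none. Therefore
$$|e_v|\le2h,\qquad|T(s)-s|\le2nh,\qquad|t-\tau_j|\le2nh\ \text{ for }t\in[T_{j-1},T_j]. \tag{8}$$
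In particular $T_j\to\infty$, so $u$ is a grid control on $[0,\infty)$.

For a right-continuous function $e$ of locally bounded variation, write $e^\circ(s)=\frac12(e(s)+e(s-))$. The product rule for Stieltjes measures then reads
$$d(e\tilde e)=e^\circ d\tilde e+\tilde e^\circ de.$$

**Lemma 6.** Let $\chi$ be a deterministic Lipschitz function, and let $v'\ne v$. With integrals over any fixed bounded interval $(s_1,s_2]$,
$$\mathbb Ee_v(s)=0,\qquad\mathbb E\int\chi\,de_v=0,\qquad\mathbb E\int\chi\,e_{v'}^\circ\,de_v=0.$$

*Proof.* All the random variables involved are bounded. Condition on $\theta$. The $\tau_j$ and $v_j$ are then fixed, and the $\varepsilon_j$ are martingale differences. So they are centred and pairwise uncorrelated.

On a bounded interval, $s\mapsto\varepsilon_{j(v,s)}$ is a linear combination of those $\varepsilon_j$ with $v_j=v$. Its coefficients are step functions determined by $\theta$. Different clocks use disjoint sets of indices $j$. Hence none of the three conditional expectations changes when each $e_v$ is replaced by $N_v-A_v$.

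The processes $N_v-A_v$ are centred and independent, and almost surely continuous at any given time. The first identity follows at once, and the second by integration by parts. For the third, condition on $\theta_v$ and use Fubini's theorem with $\mathbb E(N_{v'}-A_{v'})^\circ(s)=0$. ∎

**Lemma 7.** Almost surely, $|y(t)-z(t)|\le Chw(t)$ for all $t$. Consequently $|J(u)-\tilde J(\alpha)|\le C(1+|x|)^2h$.

*Proof.* Put $E_v(t)=\int_0^t(\beta_v-\alpha_v)$. For $t\in[T_{j-1},T_j]$, the integral $\int_0^t\beta_v$ lies between $B_v(\tau_j-)$ and $B_v(\tau_j)$. So (8) gives $|E_v|\le(2n+2)h$.

The function $\zeta=y-z-\sum_vE_vF_v(z)$ vanishes at $0$ and satisfies
$$\dot\zeta=\sum_v\beta_v\big(F_v(y)-F_v(z)\big)-\sum_vE_vDF_v(z)\dot z=P\zeta+O(hw).$$
Since $\omega>\mu$, (3) gives the first claim.

The tracking costs therefore differ by at most $Ch\int_0^\infty e^{-\lambda t}w^2dt$. By integration by parts, the control costs differ by $\gamma\lambda\sum_vg(v)\int_0^\infty e^{-\lambda t}E_v\,dt=O(h)$. ∎

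## 4. Proof of Theorem 1

**(a)** By (6), every control satisfies
$$J(u)\ge\tilde J(\alpha^u)+c\gamma\int_0^\infty e^{-\lambda t}\kappa(u)\,dt.$$
Hence $\inf\tilde J\le V(x)$. Lemma 7 with $h\to0$ gives the reverse inequality. Thus $\tilde J(\alpha^u)\ge V(x)$, which proves (a). It also shows that $\alpha^u$ is a minimizer whenever $u$ is optimal.

**(b)** A minimizing sequence of relaxed controls has a weak-\* convergent subsequence. By (2) and the Arzelà–Ascoli theorem, we may assume that the trajectories converge locally uniformly. The state equation is linear in $\alpha$, so their limit is the trajectory of the limit control. The control cost is weak-\* continuous. The tracking cost converges by dominated convergence, with majorant $Ce^{-\lambda t}w^2$. So a minimizer exists.

Let $\alpha$ be a minimizer and $\alpha'$ any relaxed control. Let $z^\varepsilon$ be the trajectory of $\alpha+\varepsilon(\alpha'-\alpha)$. By (3), $|z^\varepsilon-z|\le C\varepsilon w$. As $\varepsilon\downarrow0$,
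$$\frac{z^\varepsilon(t)-z(t)}{\varepsilon}\to\int_0^t\Pi(t,s)\sum_v(\alpha_v'-\alpha_v)F_v(z)\,ds .$$
Dominated convergence and Fubini's theorem give
$$0\le\frac{d}{d\varepsilon}\Big|_{0+}\tilde J\big(\alpha+\varepsilon(\alpha'-\alpha)\big)=\int_0^\infty e^{-\lambda t}\sum_v(\alpha'_v-\alpha_v)\big(\langle a,v\rangle+\gamma g(v)\big)\,dt.$$
Take $\alpha'(t)$ uniform on $M(a(t))$. The integrand is then nonpositive, so it vanishes a.e. Hence $\alpha(t)$ is supported in $M(a(t))$ a.e.

If $u$ is optimal and $q<1$, then (a) gives $u(t)\in U_0$ a.e. In that case $\alpha^{u(t)}$ is the point mass at $u(t)$, so $u(t)\in M(a(t))$.

**(c)** Let $v\in M(a)$ have support $S$. Setting a nonzero coordinate to zero strictly lowers $g$, so $a_iv_i<0$ for $i\in S$. This reduces the minimization to the stated problem for $S$.

When all $\rho_i=\rho$, the objective equals $\rho\big(\sum_{j\le|S|}\Gamma_j-\sum_{i\in S}|a_i|\big)$. Among sets of size $k$ it is minimized exactly by those indexing $k$ largest moduli. The minimum value is $\rho\sum_{j\le k}(\Gamma_j-|a|_{(j)})$. Since $r\ge1$, the summands are nondecreasing in $j$. The criterion follows.

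**(d)** Suppose a minimizing set $S$ has at least two elements, and let $i\in S$. Put $b=\sum_{j\in S\setminus\{i\}}\rho_j^p\ge\rho_{\min}^p$. Comparing $S$ with $S\setminus\{i\}$ and using convexity of $t^r$ gives
$$\rho_i|a_i|\ge\gamma\big((b+\rho_i^p)^r-b^r\big)\ge\gamma\rho_{\min}^q(2^r-1)\ge\gamma\min(1,\rho_{\min})(2^r-1).$$
For small $c$ this contradicts (4). The claim about optimal controls follows from (b), because $\alpha^u$ gives positive weight to a vector with the same support as $u$. ∎

## 5. The rounding is of second order in expectation

Assume (H), and keep the notation of Section 3. In this section $\alpha$ is an arbitrary relaxed control.

We compare $y$ at the random time $T(s)$ with $z$ at time $s$. Put
$$X(t)=(t,y(t)),\qquad\xi(s)=(s,z(s)),\qquad\hat F_v=(1,F_v),\qquad\delta(s)=X(T(s))-\xi(s).$$
By Lemma 6, $\mathbb ET(s)=s$. Hence $\mathbb E\delta(s)=(0,\bar\delta(s))$, where $\bar\delta(s)=\mathbb E\,y(T(s))-z(s)$.

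For an integer $k\ge0$, give $\mathbb R^{1+d}$ the norm $\|(t,y)\|_k=|t|+|y|/w(k)$, and put
$$\Omega_k=\{(t,y):|t-k|\le2n+1,\ |y|\le C_1w(k)\}.$$
For a large constant $C_1$, this convex set contains $\xi([k,k+1])$ and $X([T(k),T(k+1)])$, by (2) and (8). On $\Omega_k$ the fields $\hat F_v$ are bounded and Lipschitz for $\|\cdot\|_k$, uniformly in $k$ and $x$. By Lemma 7,
$$\|X(t)-\xi(s)\|_k\le Ch\qquad\text{for }s\in[k,k+1],\ t\ge0,\ |t-s|\le2nh. \tag{9}$$

**Lemma 8.** Let $\psi:\Omega_k\to\mathbb R$ be $C^1$. Suppose that $D\psi$ is bounded by $\Lambda$ and is $\Lambda$-Lipschitz, with respect to $\|\cdot\|_k$. Then for each $v$ and each $s\in[k,k+1]$,
$$\mathbb E\int_{T(k)}^{T(s)}\beta_v\,\psi(X)\,dt=\int_k^s\alpha_v\big[\psi(\xi)+D\psi(\xi)\,\mathbb E\delta\big]\,dt+O(\Lambda h^2).$$

*Proof.* All Stieltjes integrals are over $(k,s]$, and vectors are measured in $\|\cdot\|_k$. By (8), each measure $dB_v$ has mass at most $5$ on this interval.

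*Step 1: reduction to one remainder.* Consider a ring $\tau_j\in(k,s]$ of clock $v$. For $t\in[T_{j-1},T_j]$, Taylor's formula and (9) give
$$\psi(X(t))=\psi(\xi(\tau_j))+D\psi(\xi(\tau_j))\big(X(t)-\xi(\tau_j)\big)+O(\Lambda h^2).$$
This interval has length at most $3h$, and $\dot X=\hat F_v(X)$ is Lipschitz on it. By the trapezoidal rule, the average of $X$ over it is
$$\tfrac12\big(X(T_{j-1})+X(T_j)\big)+O(h^2)=\xi(\tau_j)+\delta^\circ(\tau_j)+O(h^2).$$
Integrating and summing over the rings gives
$$\int_{T(k)}^{T(s)}\beta_v\psi(X)\,dt=\int\big[\psi(\xi)+D\psi(\xi)\delta^\circ\big]dB_v+O(\Lambda h^2).$$

Write $dB_v=dA_v+de_v$. The expectation of the $dA_v$ part is the main term of the lemma. Also $\mathbb E\int\psi(\xi)\,de_v=0$ by Lemma 6. It remains to prove
$$\mathbb E\int D\psi(\xi)\,\delta^\circ\,de_v=O(\Lambda h^2).$$
To do so, split $\delta=\eta+\sum_{v'}e_{v'}\hat F_{v'}(\xi)$, which defines $\eta$. This is the classical Goh substitution.

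*Step 2: the term with $\eta$.* By (8) and (9), $\eta=O(h)$. Between rings we have $\dot\delta=-\sum_{v'}\alpha_{v'}\hat F_{v'}(\xi)$ and $\dot e_{v'}=-\alpha_{v'}$. Hence
$$\dot\eta=-\sum_{v'}e_{v'}\frac{d}{ds}\hat F_{v'}(\xi)=O(h).$$
At a ring $\tau_j$ of any clock, the jump of $\eta$ is
$$\int_{T_{j-1}}^{T_j}\big[\hat F_{v_j}(X(t))-\hat F_{v_j}(\xi(\tau_j))\big]dt=O\big(h\,(T_j-T_{j-1})\big).$$
So the *total variation* of $\eta$ on $[k,k+1]$ is $O(h)$.

It follows that $G=D\psi(\xi)\eta$ has supremum and total variation $O(\Lambda h)$. The product rule and $|e_v|\le2h$ give
$$\int G^\circ\,de_v=\big[Ge_v\big]_k^s-\int e_v^\circ\,dG=O(\Lambda h^2).$$

*Step 3: the remaining terms.* They are $\int\chi_{v'}e_{v'}^\circ\,de_v$, where $\chi_{v'}=D\psi(\xi)\hat F_{v'}(\xi)$. Each $\chi_{v'}$ is deterministic, with supremum and Lipschitz constant $O(\Lambda)$.

For $v'\ne v$, the expectation is zero by Lemma 6. For $v'=v$, we have $e_v^\circ\,de_v=\frac12d(e_v^2)$, so the term equals
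$$\tfrac12\big[\chi_ve_v^2\big]_k^s-\tfrac12\int e_v^2\,d\chi_v=O(\Lambda h^2).\qquad∎$$

**Proposition 9.** Put $W=w+Kw^2$. For every relaxed control,
$$|\bar\delta(s)|\le Ch^2W(s), \tag{10}$$
$$|\mathbb EJ(u)-\tilde J(\alpha)|\le C(1+|x|)^3h^2. \tag{11}$$

*Proof.* Apply Lemma 8 to the components of $F_v$, for which we may take $\Lambda=CW(k)$. Sum over $v$ and over consecutive intervals covering $[0,s]$. Since $W$ grows geometrically, we obtain
$$\bar\delta(s)=\int_0^sP\bar\delta\,dt+Q(s),\qquad P=\sum_v\alpha_vDF_v(z),\qquad|Q|\le Ch^2W.$$
The function $\zeta=\bar\delta-Q$ satisfies $\dot\zeta=P\zeta+PQ$ and $\zeta(0)=0$. So (3) gives (10).

Next apply Lemma 8 to $\psi=e^{-\lambda t}\ell_v(y)$, with $\Lambda=Ce^{-\lambda k}w(k)^2$. Sum over $v$ and $k$, using monotone convergence. The time component of $\mathbb E\delta$ is zero, so
$$|\mathbb EJ(u)-\tilde J(\alpha)|\le\int_0^\infty e^{-\lambda s}|z-y_d|\,|\bar\delta|\,ds+Ch^2\sum_{k\ge0}e^{-\lambda k}w(k)^2 .$$
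By (2), $|z(s)-y_d|\le C(1+|x|)e^{\sigma's}$. Now (10) and the choice of $\omega,\sigma'$ give (11). ∎

## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2(a).** Round the given relaxed minimizer. By Theorem 1(b) and (7), almost surely $v_j\in M(a(\tau_j))$ for all $j$. Together with (8), this gives the assertion about the time shift. By (11),
$$\mathbb EJ(u)\le V(x)+C(1+|x|)^3h^2.$$
Some outcome in the almost sure event has $J(u)\le\mathbb EJ(u)$. ∎

Since $J(u)\ge V(x)$ always, Markov's inequality shows that a single sample meets the bound, with $2C$ in place of $C$, with probability at least $1/2$.

**Proof of Theorem 2(b).** The integral bound follows from part (a) and Theorem 1(a).

Fix a cell $I=[t_k,t_{k+1})$ of length $l$. Put $R=1+|y(t_k)|$ and $w_k(t)=Re^{\omega(t-t_k)}$. Call coordinate $i$ *fractional* if $0<|u_i|<\rho_i$ on $I$. For such an $i$, change $u_i$ by $\pm\varepsilon$ on $I$, and let $y^\pm$ be the resulting trajectories. They agree with $y$ up to time $t_k$. By (2) and (3),
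$$|y^\pm-y|\le C\varepsilon lw_k .$$
The second difference $Y=y^++y^--2y$ satisfies
$$\dot Y=D_yf(y,u)Y+O(K\varepsilon^2l^2w_k^2)+\varepsilon\mathbf 1_I\big(f_i(y^+)-f_i(y^-)\big).$$
So (3) gives $|Y|\le C\varepsilon^2l^2(w_k+Kw_k^2)$. Using (2) again, the second difference of the tracking cost is
$$\int_{t_k}^\infty e^{-\lambda t}\Big(\tfrac12|y^+-y|^2+\tfrac12|y^--y|^2+\langle y-y_d,Y\rangle\Big)dt\le C\varepsilon^2l^2R^3e^{-\lambda t_k}.$$

With $b_i=\sum_{j\ne i}|u_j|^p$, the second difference of the control cost is
$$\gamma\big(\phi_{b_i}''(|u_i|)\,\varepsilon^2+o(\varepsilon^2)\big)\int_Ie^{-\lambda t}dt.$$
By minimality, the sum of the two second differences is nonnegative. Letting $\varepsilon\to0$ and using (5), we find for every fractional $i$ that
$$1-q+\frac{b_i}{b_i+|u_i|^p}\le C\,lR^3. \tag{12}$$

Suppose $\kappa(u)>0$ on $I$, so that a fractional coordinate exists. We claim that the left side of (12) is bounded below by a positive constant for some fractional $i$. There are three cases.

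- If $q<1$, it is at least $1-q$.
- If $q=1$ and at least two coordinates are fractional, choose the one of least modulus. The ratio is then at least $1/2$.
- If $q=1$ and exactly one coordinate is fractional, then $\kappa(u)>0$ forces another to be saturated. The ratio is then at least $\rho_{\min}^p/\sum_j\rho_j^p$.

So $lR^3>c$ for a constant $c>0$, as required.

For linear dynamics we have $Y=0$ and $|y^\pm-y|\le C\varepsilon le^{\mu(t-t_k)}$. Then (12) holds with $R$ replaced by $1$. ∎

**Proof of Theorem 3.** The construction of Section 3, the state estimate in Lemma 7, and (10) do not involve the cost. They use only that the $F_v$ form a finite family with $F_v$ and $DF_v$ Lipschitz, so they apply here.

Let $\alpha$ be a relaxed minimizer on $[0,t_f]$, which exists by weak-\* compactness. Put
$$H_v(s)=\big\langle\Pi(t_f,s)^{\mathsf T}\nabla\Phi(z(t_f)),\,F_v(z(s))\big\rangle.$$
These functions are Lipschitz. By the variation used in Section 4, $\alpha(s)$ is supported on the minimizers of $v\mapsto H_v(s)$ for a.e. $s$. Let $v_*$ attain $H_*=\min_vH_v(t_f)$. Extend $\alpha$ beyond $t_f$ by the point mass at $v_*$, extend the grid with step $h$, and round.

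Let $t$ lie between $t_f$ and $T(t_f)$, with $t\in[T_{j-1},T_j)$. By (8), $|\tau_j-t_f|\le4nh$. By (7), almost surely either $v_j=v_*$, or $\tau_j\le t_f$ and $v_j$ minimizes $H_v(\tau_j)$. In both cases $H_{v_j}(t_f)=H_*+O(h)$.

Lemma 7 gives $y(t)=z(t_f)+O(h)$. Hence $\frac d{dt}\Phi(y(t))=H_*+O(h)$ for almost all such $t$. It follows that
$$\begin{aligned}\Phi(y(t_f))&=\Phi\big(y(T(t_f))\big)-H_*\,(T(t_f)-t_f)+O(h^2)\\&=\Phi(z(t_f))+\big\langle\nabla\Phi(z(t_f)),\,y(T(t_f))-z(t_f)\big\rangle-H_*\,(T(t_f)-t_f)+O(h^2).\end{aligned}$$
Take expectations, and use (10) and $\mathbb ET(t_f)=t_f$. This gives $\mathbb E\,\Phi(y(t_f))=\Phi(z(t_f))+O(h^2)$. Some outcome does at least as well as the mean. ∎

## 7. Proof of Proposition 4

**(a)** Let $m=2$, $d=3$ and $x=y_d=0$. Given $\lambda,\varepsilon>0$, consider
$$\dot y_i=u_i-\rho_i/2\quad(i=1,2),\qquad\dot y_3=\tfrac\lambda2y_3+\varepsilon(2-\cos y_1-\cos y_2).$$
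The fields are smooth and globally Lipschitz, and $\mu\le\lambda/2+\varepsilon$.

Suppose $(y_1,y_2)\not\equiv0$. The nonnegative forcing term in the third equation is then positive on some interval. So $y_3(t)$ is eventually at least a positive multiple of $e^{\lambda t/2}$, and $J(u)=\infty$.

The unique optimal control is therefore $u\equiv(\rho_1/2,\rho_2/2)$. It has finite cost and $\kappa(u)>0$, so Theorem 1(a) fails. For any $c<2$ we have $\lambda>c\mu$ once $\varepsilon$ is small.

**(b)** Here $\mu=K=0$, so Theorems 1 and 2 apply. Since $r>1$, we have $\Gamma_1<\Gamma_2$. By symmetry, assume $x_1\ge x_2$. Define a relaxed control $\alpha$ in three phases.

1. Use $(-\rho,0)$ until $z_1=z_2$.
2. Use $(-\rho,0)$ and $(0,-\rho)$ with weights $1/2$ until $z=(\lambda\Gamma_1,\lambda\Gamma_1)$.
3. Use $0$ from then on.

Phase 2 has positive length. Its mean control $\bar u=(-\rho/2,-\rho/2)$ satisfies $\kappa(\bar u)>0$.

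The switching function is $a(t)=\int_0^\infty e^{-\lambda s}z(t+s)\,ds$. It satisfies $\Gamma_1\le a_2\le a_1<\Gamma_2$ at all times. Moreover $a_1=a_2$ in phase 2, and $a_1=a_2=\Gamma_1$ in phase 3. By Theorem 1(c), $\alpha(t)$ is supported in $M(a(t))$.

Put $G_t(u)=\langle a(t),u\rangle+\gamma g(u)$. By (6), $G_t(u)-\min_{U_0}G_t\ge c\,\kappa(u)$ on $U$. Expanding the square and using Fubini's theorem, we find for every control that
$$\begin{aligned}J(u)-\tilde J(\alpha)&=\int_0^\infty e^{-\lambda t}\Big(\tfrac12|y-z|^2+G_t(u)-\min_{U_0}G_t\Big)dt\\&\ge\int_0^\infty e^{-\lambda t}\Big(\tfrac12|y-z|^2+c\,\kappa(u)\Big)dt.\end{aligned} \tag{13}$$
With Theorem 1(b), this gives $\tilde J(\alpha)=V(x)$. An optimal control would need both $y=z$ and $\kappa(u)=0$ a.e. But $y=z$ forces $u=\bar u$ in phase 2. So no optimal control exists.

Now let $u$ be a grid control, and let $I$ be a cell of length $h$ contained in phase 2. On $I$ the function $y-z$ is affine with slope $u-\bar u$, so
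$$\int_I|y-z|^2dt\ge|u-\bar u|^2h^3/12.$$
The continuous function $|u-\bar u|^2+\kappa(u)$ has a positive minimum on $U$. Hence each such cell contributes at least $c(x)h^3$ to (13). For small $h$ there are at least $c(x)/h$ such cells. Summing over them gives the lower bound of order $h^2$. ∎

## References

1. D. Kalise, K. Kunisch, Z. Rao, *Sparse and switching infinite horizon optimal controls with mixed-norm penalizations*, ESAIM: COCV 26 (2020), 61; arXiv:1808.10659.
2. D. Kalise, K. Kunisch, Z. Rao, *Infinite horizon sparse optimal control*, J. Optim. Theory Appl. 172 (2017); arXiv:1602.08931.
3. T. Ikeda, *Non-convex optimization problems for maximum hands-off control*, arXiv:2402.10402.
4. P. Manns, *Relaxed multibang regularization for the combinatorial integral approximation*, arXiv:2011.00205.
5. S. Sager, H. G. Bock, M. Diehl, *The integer approximation error in mixed-integer optimal control*, Math. Program. 133 (2012), 1–23.
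6. M. Soltanalian, *When can depth replace precision? A resource theory of quantized neural computation*, arXiv:2607.23390.
7. V. M. Veliov, *On the time-discretization of control systems*, SIAM J. Control Optim. 35 (1997).
8. V. M. Veliov, *On the relationship between continuous- and discrete-time control systems*, Cent. Eur. J. Oper. Res. 18 (2010).
9. M. I. Krastanov, V. M. Veliov, *High-order approximations to nonholonomic affine control systems*, in Large-Scale Scientific Computing (LSSC 2009), Springer, 2010, 294–301.
10. L. Grüne, P. E. Kloeden, *Higher order numerical schemes for affinely controlled nonlinear systems*, Numer. Math. 89 (2001).
11. T. Scarinci, V. M. Veliov, *Higher-order numerical scheme for linear quadratic problems with bang–bang controls*, Comput. Optim. Appl., doi:10.1007/s10589-017-9948-z.
12. W. G. Madow, *On the theory of systematic sampling, II*, Ann. Math. Statist. 20 (1949).
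13. A. M. Childs, A. Ostrander, Y. Su, *Faster quantum simulation by randomization*, Quantum 3 (2019), 182.
14. M. Bogdan, E. van den Berg, C. Sabatti, W. Su, E. J. Candès, *SLOPE: adaptive variable selection via convex optimization*, Ann. Appl. Stat. 9 (2015).
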